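\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{trig}{Trig. Identity}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Two formulas for the edges of the Barvinok--Novik orbitope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chord of the $k$th symmetric trigonometric moment curve is an exposed edge of
the curve's convex hull if it spans an arc shorter than $2\pi(k-1)/(2k-1)$, and
is not an edge if it spans a longer one. The first statement is due to Barvinok
and Novik and the second to Vinzant. We give a short, self-contained proof of
both. An explicit sum of three squares exposes the short chords, and Lagrange's
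interpolation formula places the midpoints of the long chords in the interior.
\end{abstract}

\section{The symmetric moment curve and odd polynomials}

Faces of the convex hull of a curve give faces of the polytopes inscribed in that
curve. Barvinok and Novik \cite{BN} obtained centrally symmetric polytopes with
many faces in this way from the curve
\[
SM_{2k}(t)=\bigl(\cos t,\cos 3t,\dots,\cos((2k-1)t),\;
\sin t,\sin 3t,\dots,\sin((2k-1)t)\bigr).
\]
Its convex hull $B_{2k}\subset\R^{2k}$ is called the Barvinok--Novik orbitope.
An \emph{edge} of $B_{2k}$ is a one-dimensional face, and it is \emph{exposed} if
it is the set of maximizers of a linear functional on $B_{2k}$. We prove the
following known description of the edges.

\begin{thm}[Barvinok--Novik \cite{BN}, Vinzant \cite{V}]\label{edge}
Let $k\geq1$, let $\alpha\neq\beta\in\R/2\pi\Z$, and let $|\alpha-\beta|$ be the
length of the shorter arc between them. The segment
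$[SM_{2k}(\alpha),SM_{2k}(\beta)]$ is
\begin{center}
\begin{tabular}{ll}
an exposed edge of $B_{2k}$ & if $|\alpha-\beta|<2\pi(k-1)/(2k-1)$, and\\
not an edge of $B_{2k}$ & if $|\alpha-\beta|>2\pi(k-1)/(2k-1)$.
\end{tabular}
\end{center}
\end{thm}

Smilansky \cite{Smil} settled the case $k=2$. Barvinok and Novik \cite[\S5]{BN}
prove the first statement by deforming the roots of a self-inversive polynomial.
They intersect the resulting face with a rotated copy of itself, and identify the
intersection from first-order expansions of the roots. Vinzant \cite{V} proves
the second by showing that the curve of midpoints of the chords passes behind a
facet of its own convex hull. This takes a transversality criterion, the facets
of an auxiliary simplex, all roots of $k$ trigonometric polynomials, and the
theorem of \cite{BN} to reach chords far from the threshold. The second statement
can also be read off from a recent theorem of Adams
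\cite[Theorem~1, with $x=x'$]{A}, which rests on the Bernstein--Szeg\H{o}
inequality. That argument does not address the existence of edges.

The proof below uses none of these results. Each statement comes from one
formula, \eqref{sos} or \eqref{lagrange}, and no perturbation, derivative
estimate or count of sign changes is needed. We have not found \eqref{sos} in the
literature. The use of midpoints is taken from \cite{V}, and the rescaling in
Lemma~\ref{short} is the deformation of \cite[\S5]{BN} written in the variable
$\cos t$. The method of Lemma~\ref{long}, interpolation at the extrema of a
Chebyshev polynomial, is classical in approximation theory; see \cite{Riesz,R}.

The shift $t\mapsto t+\tau$ acts on the curve by a rotation of $\R^{2k}$ that
preserves $B_{2k}$. We therefore need only consider the chords
\[
E(\theta)=[SM_{2k}(-\theta),SM_{2k}(\theta)],\qquad 0<\theta\leq\pi/2,
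\]
which span arcs of length $2\theta$. The threshold for $\theta$ is
\[
\theta_k=\frac{k-1}{2k-1}\,\pi ,
\]
and $0=\theta_1<\theta_2<\dots<\pi/2$. For $t\in\R$, put
\[
M(t)=\tfrac12\bigl(SM_{2k}(-t)+SM_{2k}(t)\bigr)
=\bigl(\cos t,\cos3t,\dots,\cos((2k-1)t),\,0,\dots,0\bigr).
\]
Let $V_k$ be the space of odd real polynomials of degree at most $2k-1$. The
Chebyshev polynomial $T_d$, defined by $T_d(\cos t)=\cos(dt)$, has degree $d$ and
is odd when $d$ is odd. Hence $T_1,T_3,\dots,T_{2k-1}$ form a basis of $V_k$.

\begin{lemma}\label{reduce}
Let $0<\theta\leq\pi/2$.
\begin{enumerate}
\item[(a)] If some $P\in V_k$ attains its maximum over $[-1,1]$ only at
$\cos\theta$, then $E(\theta)$ is an exposed edge of $B_{2k}$.
\item[(b)] If $M(\theta)=\sum_j w_jM(t_j)$ for finitely many real $w_j,t_j$ with
$\sum_j|w_j|<1$, then $E(\theta)$ is not an edge of $B_{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
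(a) Expanding $P$ in the Chebyshev basis gives a linear functional $\ell$ with
$\ell(SM_{2k}(t))=P(\cos t)$. On the curve, $\ell$ is largest exactly at the two
distinct points $SM_{2k}(\pm\theta)$. So on $B_{2k}$ it is largest exactly on
$E(\theta)$.

(b) The curve spans $\R^{2k}$, because its coordinates are linearly independent
functions, and $SM_{2k}(t+\pi)=-SM_{2k}(t)$. So $B_{2k}$ is the unit ball of a
norm. Each $M(t_j)$ lies in this ball, so $M(\theta)$ has norm less than $1$.
Thus $E(\theta)$ contains an interior point of $B_{2k}$ and is not an edge.
\end{proof}

\section{Exposing short chords by three squares}

We find the polynomial for Lemma~\ref{reduce}(a) by writing down squares that
vanish together at the ends of a chord and whose even frequencies cancel. The two
elementary identities we need are in Section~\ref{trig}.

\begin{lemma}\label{short}
If $0<\theta<\theta_k$, then some $P\in V_k$ attains its maximum over $[-1,1]$
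only at $\cos\theta$.
\end{lemma}

\begin{proof}
The hypothesis forces $k\geq2$. Choose any $\varphi$ with
$\max(\theta,\theta_{k-1})<\varphi<\theta_k$, and put
\[
m=2k-2,\qquad a=\frac{\cos m\varphi}{\cos\varphi},\qquad
b=\frac{\sin m\varphi}{\sin\varphi}.
\]
The inequalities $\theta_{k-1}<\varphi<\theta_k$ say that $(m-1)\varphi$ and
$(m+1)\varphi$ both lie strictly between $(k-2)\pi$ and $(k-1)\pi$. Their sines
therefore have the same sign, and Trig.\ Identity~\ref{sign} gives $b^2>a^2$.
Consequently
\begin{equation}\label{sos}
F(t)=(\cos mt-a\cos t)^2+(\sin mt-b\sin t)^2
+(b^2-a^2)(\cos t-\cos\varphi)^2
\end{equation}
is zero at $t=\pm\varphi$ and positive whenever $\cos t\neq\cos\varphi$. By
Trig.\ Identity~\ref{expand}, $F$ is a constant plus a linear combination of
$\cos t$, $\cos((2k-3)t)$ and $\cos((2k-1)t)$. So $F(t)$ is a constant minus
$Q(\cos t)$ for some $Q\in V_k$, and $Q$ attains its maximum over $[-1,1]$ only
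at $\cos\varphi$.

Now take $P(x)=Q(\lambda x)$ with $\lambda=\cos\varphi/\cos\theta$. As
$0<\lambda<1$, the map $x\mapsto\lambda x$ sends $[-1,1]$ injectively into
itself, and it sends $\cos\theta$ to $\cos\varphi$. Hence $P\in V_k$ has the
required property.
\end{proof}

\begin{remark}
The frequencies $1$, $2k-3$, $2k-1$ in $F$ were suggested by exact amplitude
amplification in quantum search \cite{BHMT}, where a run of equal rotations is
completed by one adjusted rotation. No result from that subject is used.
\end{remark}

\section{Interpolating the midpoints of long chords}

For $j=0,\dots,k-1$, let $t_j=j\pi/(2k-1)$ and $x_j=\cos t_j$. Then
$T_{2k-1}(x_j)=(-1)^j$ and $1=x_0>\dots>x_{k-1}=\cos\theta_k>0$.

\begin{lemma}\label{long}
If $\theta_k<\theta\leq\pi/2$, then $M(\theta)=\sum_{j=0}^{k-1}w_jM(t_j)$ with
\[
\sum_{j=0}^{k-1}|w_j|=|\cos((2k-1)\theta)|<1.
\]
\end{lemma}

\begin{proof}
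Put $x=\cos\theta$, so that $0\leq x<x_{k-1}$. Every $P\in V_k$ has the form
$P(y)=yR(y^2)$ with $\deg R\leq k-1$. Lagrange interpolation of $R$ at
$x_0^2,\dots,x_{k-1}^2$ gives
\begin{equation}\label{lagrange}
P(x)=\sum_{j=0}^{k-1}w_jP(x_j),\qquad\text{where}\qquad
w_j=\frac{x}{x_j}\prod_{i\neq j}\frac{x_i^2-x^2}{x_i^2-x_j^2}.
\end{equation}
Taking $P=T_1,T_3,\dots,T_{2k-1}$ yields $M(\theta)=\sum_jw_jM(t_j)$.
The negative factors in the product are those with $i>j$, so
$w_j=(-1)^{k-1-j}|w_j|$. The case $P=T_{2k-1}$ of \eqref{lagrange} thus reads
\[
\cos((2k-1)\theta)=\sum_j(-1)^jw_j=(-1)^{k-1}\sum_j|w_j|.
\]
The left side has absolute value less than $1$, because
$(k-1)\pi<(2k-1)\theta\leq(k-\frac12)\pi$.
\end{proof}

\section{Proof of Theorem \ref{edge}}

\begin{proof}
After a rotation, the segment is $E(\theta)$ with $\theta=|\alpha-\beta|/2$.
If $\theta<\theta_k$, it is an exposed edge by Lemmas~\ref{short} and
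\ref{reduce}(a). If $\theta>\theta_k$, it is not an edge by Lemmas~\ref{long} and
\ref{reduce}(b).
\end{proof}

The argument also tells how deep a long chord lies. The $k$th coordinate has
absolute value at most $1$ on $B_{2k}$. So, by Lemma~\ref{long}, for
$\theta_k<\theta\leq\pi/2$ the midpoint of $E(\theta)$ lies on the boundary of
the scaled copy $|\cos((2k-1)\theta)|\,B_{2k}$.

\section{Two trigonometric identities}\label{trig}

\begin{trig}\label{sign}
For $m\in\Z$ and $0<\varphi<\pi/2$,
\[
\left(\frac{\sin m\varphi}{\sin\varphi}\right)^2-
\left(\frac{\cos m\varphi}{\cos\varphi}\right)^2
=\frac{\sin((m+1)\varphi)\,\sin((m-1)\varphi)}{\sin^2\varphi\,\cos^2\varphi}.
\]
\end{trig}

\begin{proof}
Multiply the two formulas
$\sin((m\pm1)\varphi)=\sin m\varphi\cos\varphi\pm\cos m\varphi\sin\varphi$.
\end{proof}

\begin{trig}\label{expand}
For $m\in\Z$ and $a,b,c,t\in\R$,
\begin{align*}
&(\cos mt-a\cos t)^2+(\sin mt-b\sin t)^2+(b^2-a^2)(\cos t-c)^2\\
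&\qquad=1+b^2+(b^2-a^2)(c^2-2c\cos t)\\
&\qquad\qquad+(b-a)\cos((m+1)t)-(a+b)\cos((m-1)t).
\end{align*}
\end{trig}

\begin{proof}
Expand the squares. We have $\cos^2mt+\sin^2mt=1$ and
\[
a^2\cos^2t+b^2\sin^2t+(b^2-a^2)\cos^2t=b^2.
\]
The rest of the third term is $(b^2-a^2)(c^2-2c\cos t)$. By the product formulas,
the remaining part $-2a\cos mt\cos t-2b\sin mt\sin t$ equals the last line of the
identity.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
H.~Adams, \emph{Tight upper bound on $d_{GH}(S^1,S^{2k+1})$: GPT's short proof},
arXiv:2608.21587 (2026).

\bibitem{BN}
A.~Barvinok and I.~Novik, \emph{A centrally symmetric version of the cyclic
polytope}, Discrete Comput. Geom. \textbf{39} (2008), 76--99.

\bibitem{BHMT}
G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp, \emph{Quantum amplitude
amplification and estimation}, Contemp. Math. \textbf{305} (2002), 53--74.

\bibitem{Riesz}
M.~Riesz, \emph{Eine trigonometrische Interpolationsformel und einige
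Ungleichungen f\"ur Polynome}, Jahresber. Deutsch. Math.-Verein. \textbf{23}
(1914), 354--368.

\bibitem{R}
T.~J.~Rivlin, \emph{Chebyshev Polynomials}, 2nd ed., Wiley, New York, 1990.

\bibitem{Smil}
Z.~Smilansky, \emph{Convex hulls of generalized moment curves}, Israel J. Math.
\textbf{52} (1985), 115--128.

\bibitem{V}
C.~Vinzant, \emph{Edges of the Barvinok--Novik orbitope}, Discrete Comput. Geom.
\textbf{46} (2011), 479--487; arXiv:1003.4528.

\end{thebibliography}

\end{document}
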